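\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\HH}{{\mathcal H}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Convergence of the Bergman kernel at almost every base point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Bergman kernel is continuous under Cheeger-Gromov convergence of complete Riemannian surfaces of finite area, provided the base points avoid a set of arbitrarily small relative area. No isoperimetric, spectral, curvature or topological assumption is made. In particular, Kazhdan's theorem extends to all Benjamini-Schramm limits of surfaces. The proof rests on a sharp length-area inequality for the Bergman kernel. The convergence theorem also holds for compact K\"ahler manifolds of bounded geometry, but fails for the finite coverings of a certain compact complex threefold.
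\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric on an oriented surface determines a complex structure, and with it a Hilbert space of holomorphic differentials. More generally, let $M$ be a connected Hermitian manifold of complex dimension $n$. Let $\HH(M)$ be the space of $L^2$ holomorphic $n$-forms, the pointwise norm being given by $|h|^2dV=2^{-n}i^{n^2}h\wedge\bar h$. The Bergman kernel is the function
$$
K_M(x)=\sum_k |h_k(x)|^2,
$$
where $\{h_k\}$ is an orthonormal basis of $\HH(M)$. The measure $K_M\,dV$ depends only on the complex structure. On a compact surface it is the canonical measure, whose total mass is the genus. The definition is global, and one would like to know how much of $K_M(x)$ can be read from a large ball around $x$.

All surfaces below are connected and oriented. We write $|\cdot|$ for the volume and $B_R(x)$ for the geodesic ball.

\begin{definition}
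Complete pointed Hermitian manifolds $(M_j,p_j)$ converge to a complete pointed Hermitian manifold $(M,p)$ in the sense of Cheeger-Gromov if there are domains $\Omega_j$ exhausting $M$ and open embeddings $\phi_j:\Omega_j\to M_j$ with $\phi_j(p)=p_j$, such that the pull-backs of the metrics and of the complex structures converge to those of $M$ in $C^\infty_{\rm loc}$. We then say that $K_{M_j}$ converges to $K_M$ if $K_{M_j}\circ\phi_j\to K_M$ in $C^\infty_{\rm loc}$.
\end{definition}

For surfaces, convergence of the metrics implies that of the complex structures once the orientations are matched, and the orientation does not affect $K_M$. B.-Y. Chen \cite{Chen} posed the following question for surfaces.

\begin{problem}\label{pb:main}
If $(M_j,p_j)\to(M,p)$, under what conditions does $K_{M_j}$ converge to $K_M$?
\end{problem}

He observed that convergence can fail, and he proved it under uniform isoperimetric inequalities or suitable lower bounds for $\lambda_1(M_j)$. A second line of work, which begins with Kazhdan \cite{Kazhdan}, concerns towers of finite normal coverings (see \cite{Rhodes}, \cite{Donnelly}, \cite{McMullen}). Convergence holds for all such towers over Riemann surfaces, by Chen-Fu \cite{ChenFu} and Baik-Shokrieh-Wu \cite{BSW}, and over compact K\"ahler manifolds, by Yoo-Yum \cite{YooYum}. Ohsawa \cite{Ohsawa} showed that normality cannot be dropped. In \cite[\S1.3]{BSW}, Benjamini-Schramm limits are singled out as the most important setting to which Kazhdan's theorem might be extended.

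Our main result says that on surfaces neither a spectral gap nor a symmetry is needed. Failure of convergence is always due to an exceptional choice of base points.

\begin{theorem}\label{th:main}
Let $\varepsilon>0$. To every complete Riemannian surface $S$ of finite area one can assign an isometry-invariant Borel set $Z_\varepsilon(S)\subset S$ with
$$
|Z_\varepsilon(S)|\le\varepsilon|S|,
$$
such that the following holds. If complete surfaces $(M_j,p_j)$ of finite area converge to $(M,p)$ in the sense of Cheeger-Gromov, and $p_j\notin Z_\varepsilon(M_j)$ for all $j$, then $K_{M_j}$ converges to $K_M$.
\end{theorem}

The limit $M$ may have infinite area and infinite genus. The exceptional set cannot be omitted even for compact hyperbolic surfaces whose global injectivity radii tend to infinity (see Proposition \ref{prop:systole}).

Let ${\mathcal M}$ be the space of isometry classes of complete pointed surfaces, with the Cheeger-Gromov topology. It is a Polish space (see \cite{AbertBiringer}). Surfaces $M_j$ of finite area converge in the sense of {\it Benjamini-Schramm\/} to a random element $(M,p)$ of ${\mathcal M}$ if $(M_j,p_j)$ converges to it in law, where $p_j$ is uniformly distributed on $M_j$.

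\begin{corollary}\label{cor:BS}
Suppose that complete surfaces $M_j$ of finite area converge to $(M,p)$ in the sense of Benjamini-Schramm. Then for every bounded continuous function $F$ on ${\mathcal M}\times\R$,
$$
\frac1{|M_j|}\int_{M_j}F\big(M_j,x,K_{M_j}(x)\big)\,dV_x\longrightarrow {\mathbb E}\,F\big(M,p,K_M(p)\big).
$$
\end{corollary}

\begin{remark}
The proofs in \cite{McMullen}, \cite{BSW} and \cite{YooYum} rely on convergence of the total mass per unit volume. This is not available here. The ratio of genus to area is not continuous under Benjamini-Schramm convergence, since any number of handles fits into a set of negligible area (see \cite[\S1]{ABBG}).
\end{remark}

Theorem \ref{th:main} is derived from an inequality of length-area type. By a {\it coordinate disc\/} with center $x$ we mean a precompact open set $D$ with a biholomorphic map $z$ onto the unit disc $\D$, such that $z(x)=0$.

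\begin{theorem}\label{th:lengtharea}
Let $M$ be a Riemannian surface of finite area, complete or not. Let $D_1,\dots,D_N$ be disjoint coordinate discs with centers $x_1,\dots,x_N$, and let $U_\nu=\{d(\cdot,D_\nu)<R\}$, where $R>0$. Then
\begin{equation}\label{eq:lengtharea}
\sum_{\nu=1}^N\frac{K_{U_\nu}(x_\nu)-K_M(x_\nu)}{K_{D_\nu}(x_\nu)}\le C\,\frac{\sqrt{N|M|}}{R},
\end{equation}
where $C$ is a universal constant.
\end{theorem}

Each term lies in $[0,1]$. When $N$ is comparable to $|M|$, the average error is therefore $O(1/R)$, whatever the metric. This rate is optimal (see \S10).

In higher dimensions the answer depends on the K\"ahler condition.

\begin{theorem}\label{th:kahler}
Let $M$ be a compact K\"ahler manifold of dimension $n$ with sectional curvature in $[-1,1]$ and injectivity radius at least $1$. Then
\begin{equation}\label{eq:kahler}
\int_M\big(K_{B_R(x)}(x)-K_M(x)\big)\,dV_x\le C_n\frac{|M|}{\log R},\qquad R\ge2.
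\end{equation}
Moreover, Theorem \ref{th:main} holds with this class of manifolds in place of the surfaces of finite area.
\end{theorem}

After a rescaling, this applies to all finite coverings of a compact K\"ahler manifold, normal or not.

\begin{theorem}\label{th:nonkahler}
There are a compact Hermitian threefold $Y$, an infinite cyclic covering $\widetilde Y$ with $K_{\widetilde Y}>0$ everywhere, connected finite unbranched coverings $Y_j\to Y$, and sets $Z_j\subset Y_j$ with $|Z_j|/|Y_j|\to0$, with the following property. If $p_j\notin Z_j$, then every subsequence of $(Y_j,p_j)$ has a further subsequence which converges to $(\widetilde Y,p)$ for some $p$, and along which $K_{Y_j}$ converges to $0$.
\end{theorem}

We indicate where the methods come from. Corollary \ref{cor:BS} has a discrete counterpart: uniform spanning trees of locally convergent finite graphs converge to the wired spanning forest (Aldous-Lyons \cite{AldousLyons}; see \cite{LyonsOveis} for related quantitative estimates). Our proof is different, because it must allow arbitrary geometry outside the discs. Its new ingredient is Proposition \ref{prop:green}, in which the classical truncation of Green functions (cf. \cite{GruterWidman}, \cite{BoccardoGallouet}) is applied to all the discs at once. Theorem \ref{th:kahler} is closer to earlier work. It uses L\"uck's integrality argument \cite{Luck}, which also underlies \cite{YooYum} and the results on Betti numbers in \cite{Elek}, \cite{ABBG}. The threefold $Y$ is a torus fibration of Blanchard's type \cite{Blanchard}.

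The plan is as follows. After some preliminaries in \S2, we estimate the Green function in \S3 and prove Theorem \ref{th:lengtharea} in \S4. Theorem \ref{th:main} is proved in \S\S5--6, Theorem \ref{th:kahler} in \S\S7--8, and Theorem \ref{th:nonkahler} in \S9. Examples and remarks are collected in \S10.

\section{Basic facts on the Bergman kernel and harmonic forms}

Until \S8, the letter $C$ denotes constants depending at most on the dimension.

Let $x\in D\subset U$, where $D,U$ are open subsets of a Hermitian manifold $M$. Let $\Pi_U$ be the orthogonal projection onto $\HH(U)$. Let $k_{D,x}\in\HH(D)$ represent evaluation at $x$ with respect to a unit frame, and extend it by zero. Then $\Pi_Uk_{D,x}$ represents evaluation on $\HH(U)$, so that
\begin{equation}\label{eq:proj}
K_U(x)=\|\Pi_Uk_{D,x}\|^2=\langle\Pi_Uk_{D,x},k_{D,x}\rangle\le\|k_{D,x}\|^2=K_D(x).
\end{equation}
By normal families, $K_U$ is continuous under increasing unions of open sets. Hence
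$$
e_R(x):=K_{B_R(x)}(x)-K_M(x)
$$
is a nonnegative upper semicontinuous function of $x$.

Now let $M$ be a surface and $(D,z)$ a coordinate disc with center $x$. With $m$ the Lebesgue measure in the coordinate $z$, put
$$
\ell(\phi)=\frac2{\sqrt\pi}\int_\D\frac{\partial\phi}{\partial z}\,dm.
$$

\begin{lemma}\label{lm:variational}
For every open set $U\supset D$ we have $K_U(x)/K_D(x)=1-q(U)$, where
$$
q(U)=\sup\left\{2\Re\ell(\phi)-\|\nabla\phi\|^2:\ \phi\in C_0^\infty(U,\C)\right\}.
$$
\end{lemma}

\begin{proof}
Let $k$ equal $\pi^{-1/2}dz$ on $D$ and $0$ elsewhere. This is a unit vector proportional to $k_{D,x}$, so $K_U(x)/K_D(x)=\|\Pi_Uk\|^2$. By Weyl's lemma, the orthogonal complement of $\HH(U)$ among $(1,0)$-forms is the closure of $\partial C_0^\infty(U,\C)$. Therefore
$$
1-\|\Pi_Uk\|^2=\sup_\phi\left\{2\Re\langle2\partial\phi,k\rangle-\|2\partial\phi\|^2\right\}.
$$
Here $\langle2\partial\phi,k\rangle=\ell(\phi)$. Stokes' theorem gives $\|\partial\phi\|=\|\dbar\phi\|$, hence $\|2\partial\phi\|=\|\nabla\phi\|$.
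\end{proof}

The supremum may equally be taken over the Sobolev space $H_0^1(U)$.

We also need a mean value inequality. Let $x$ be a point of a complete Riemannian manifold. Suppose that the injectivity radius at $x$ is at least $1$, and that the sectional curvature lies in $[-1,1]$ on $B_1(x)$. If a form $\alpha$ satisfies $(dd^*+d^*d)\alpha=0$ on $B_{1/4}(x)$, then
\begin{equation}\label{eq:mean}
|\alpha(x)|^2\le C\int_{B_{1/4}(x)}|\alpha|^2.
\end{equation}
Indeed, Bochner's formula and Kato's inequality give $\Delta|\alpha|\ge-c^2|\alpha|$ with a dimensional constant $c$. So $e^{ct}|\alpha|$ is subharmonic on the product with a line, and the $L^2$ mean value inequality of Li-Schoen \cite{LiSchoen} applies to it.

A holomorphic $n$-form on a Hermitian $n$-fold is closed, and its Hodge star is a constant multiple of itself. It is therefore harmonic, and (\ref{eq:mean}) yields $K_{B_{1/4}(x)}(x)\le C$.

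\section{Estimates of the resolvent Green function}

Let $\Omega$ be a compact surface, or a precompact domain with smooth boundary in a surface. For $s>0$ let $G_s$ be the Green function of $s-\Delta$ on $\Omega$, with Dirichlet conditions if there is a boundary. It is positive and symmetric, it has a logarithmic pole, and
\begin{equation}\label{eq:mass}
\int_\Omega G_s(x,y)\,dV_y\le1/s.
\end{equation}
Fix $y\in\Omega$ and put $g=G_s(\cdot,y)$. For every continuous $w\ge0$ we have
\begin{equation}\label{eq:levels}
\int_\Omega w(g)|\nabla g|^2\le\int_0^\infty w(t)\,dt.
\end{equation}
To see this, we may assume by monotone convergence that $w$ has compact support in $(0,\infty)$. Let $F(t)=\int_0^tw$. Then $F(g)$ is constant near $y$ and vanishes near $\partial\Omega$. Testing $(s-\Delta)g=\delta_y$ against it gives
$$
\int_\Omega w(g)|\nabla g|^2+s\int_\Omega gF(g)=F(\infty),
$$
and the second integral is nonnegative.

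\begin{lemma}\label{lm:disc}
Let $(D,z)$ be a coordinate disc in $\Omega$, and let $c$ be a median of $g$ on $D$ with respect to $m$. Put
$$
I=\int_D(1+|g-c|)^{-3/2}|\nabla g|^2.
$$
Then $I\le4$ and $\left(\int_\D|\partial g/\partial z|\,dm\right)^2\le CI$.
\end{lemma}

\begin{proof}
The first bound follows from (\ref{eq:levels}). Since $I$ is conformally invariant, we may compute in the Euclidean metric of $\D$. Each of the functions
$$
\psi_\pm=\big(1+(g-c)^\pm\big)^{1/4}-1
$$
vanishes on at least half of $\D$ and has Dirichlet integral at most $I/16\le1/4$. By the Poincar\'e-Sobolev inequality, their $L^6$ norms are at most $C$. Thus
$$
\int_\D(1+|g-c|)^{3/2}dm=\int_\D(1+\psi_++\psi_-)^6\,dm\le C.
$$
The second bound now follows from the Cauchy-Schwarz inequality.
\end{proof}

Put $Q_s(\phi,\psi)=\int_\Omega(\nabla\phi\cdot\nabla\bar\psi+s\phi\bar\psi)$. Given a coordinate disc, define $u_s\in H_0^1(\Omega)$ by
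\begin{equation}\label{eq:us}
Q_s(\phi,u_s)=\ell(\phi),\qquad\forall\,\phi\in H_0^1(\Omega).
\end{equation}
Take $\phi=\int G_s(\cdot,y)f(y)\,dV_y$ with $f\in C_0^\infty(\Omega)$. The left side of (\ref{eq:us}) becomes $\int f\bar u_s$, and Lemma \ref{lm:disc} justifies Fubini's theorem on the right side. Hence
\begin{equation}\label{eq:recip}
\overline{u_s(y)}=\ell\big(G_s(\cdot,y)\big)\quad\text{for almost every }y.
\end{equation}

\begin{proposition}\label{prop:green}
Let $D_1,\dots,D_N\subset\Omega$ be disjoint coordinate discs, and let $u_{\nu,s}$ be the function (\ref{eq:us}) for $D_\nu$. If $A\ge|\Omega|$ and $0<s\le N/A$, then
$$
\sum_{\nu=1}^N\|u_{\nu,s}\|^2\le C\sqrt{NA/s}.
$$
\end{proposition}

\begin{proof}
Put $\tau=\sqrt{N/(sA)}\ge1$. Fix $y$, and let $c_\nu$ and $I_\nu$ be the quantities of Lemma \ref{lm:disc} for $g=G_s(\cdot,y)$ and $D_\nu$. By (\ref{eq:recip}) we have $|u_{\nu,s}(y)|^2\le CI_\nu$.

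If $c_\nu\le\tau$, then $|g-c_\nu|\ge(g-\tau)^+$. Since the discs are disjoint, (\ref{eq:levels}) gives
$$
\sum_{c_\nu\le\tau}I_\nu\le\int_\Omega\big(1+(g-\tau)^+\big)^{-3/2}|\nabla g|^2\le\tau+2.
$$
For the other discs, let $g_\nu(y)$ be the mean of $g$ over $D_\nu$ with respect to $m$. As $g>0$, we have $c_\nu\le2g_\nu(y)$. So $c_\nu>\tau$ implies $I_\nu\le4\le8g_\nu(y)/\tau$. Altogether,
$$
\sum_\nu|u_{\nu,s}(y)|^2\le C\Big(\tau+\frac1\tau\sum_\nu g_\nu(y)\Big).
$$
By (\ref{eq:mass}), $\int_\Omega g_\nu(y)\,dV_y\le1/s$. Integrating in $y$, we get the bound
$$
C\Big(\tau A+\frac N{s\tau}\Big)=2C\sqrt{NA/s}.
$$
\end{proof}

\section{Effective localization of the Bergman kernel}

\begin{proof}[Proof of Theorem \ref{th:lengtharea}]
Put $s=R^{-2}$. The left side of (\ref{eq:lengtharea}) is at most $N$, so we may assume $s\le N/|M|$. If $M$ is compact, let $\Omega=M$. Otherwise let $\Omega$ run through an exhaustion of $M$ by smoothly bounded precompact domains containing the discs. It suffices to bound the sum with $\Omega$ and $U_\nu\cap\Omega$ in place of $M$ and $U_\nu$.

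Fix one disc $D=D_\nu$, and write $U=U_\nu\cap\Omega$ and $u_t=u_{\nu,t}$. Let $\{f_i\}$ be an orthonormal basis of Dirichlet eigenfunctions of $-\Delta$ on $\Omega$, with eigenvalues $\lambda_i$. Since $\ell$ vanishes on constants, we may discard a zero eigenvalue. Then
$$
q(\Omega)=\sum_i\frac{|\ell(f_i)|^2}{\lambda_i},\qquad
\ell(u_t)=\sum_i\frac{|\ell(f_i)|^2}{\lambda_i+t},\qquad
\|u_t\|^2=\sum_i\frac{|\ell(f_i)|^2}{(\lambda_i+t)^2}.
$$
It follows that
\begin{equation}\label{eq:integral}
q(\Omega)-\ell(u_s)=\int_0^s\|u_t\|^2dt\ge s\|u_s\|^2.
\end{equation}

Let $\chi=(1-d(\cdot,D)/R)^+$. Then $\chi u_s\in H_0^1(U)$ and $|\nabla\chi|^2\le s$. As $\chi=1$ on $D$, we have $\ell(\chi^2u_s)=\ell(\chi u_s)=\ell(u_s)$. By (\ref{eq:us}),
\begin{align*}
\|\nabla(\chi u_s)\|^2&=\Re\int_\Omega\nabla(\chi^2u_s)\cdot\nabla\bar u_s+\int_\Omega|u_s|^2|\nabla\chi|^2\\
&\le\Re Q_s(\chi^2u_s,u_s)+s\|u_s\|^2=\ell(u_s)+s\|u_s\|^2.
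\end{align*}
Using $\chi u_s$ as a competitor for $q(U)$, we obtain $q(U)\ge\ell(u_s)-s\|u_s\|^2$. Lemma \ref{lm:variational} and (\ref{eq:integral}) now give
$$
\frac{K_U(x_\nu)-K_\Omega(x_\nu)}{K_D(x_\nu)}=q(\Omega)-q(U)\le2\int_0^s\|u_{\nu,t}\|^2dt.
$$
Sum over $\nu$ and apply Proposition \ref{prop:green} with $A=|M|$. The result is at most
$$
C\int_0^s\sqrt{N|M|/t}\,dt=2C\sqrt{N|M|}/R.
$$
\end{proof}

For a complete surface $M$ and $r>0$, let $M(r)$ be the set of points $x$ such that, everywhere on $B_r(x)$, the injectivity radius is at least $r$ and the Gaussian curvature lies in $[-r^{-2},r^{-2}]$. This set is closed. In the next statement nothing is assumed about the rest of $M$.

\begin{corollary}\label{cor:effective}
Let $M$ be a complete surface of finite area. For $R\ge r>0$,
\begin{equation}\label{eq:effective}
\int_{M(r)}e_R\le C\,\frac{|M|}{rR}.
\end{equation}
\end{corollary}

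\begin{proof}
Both sides are invariant under scaling, so let $r=1$. For $x\in M(1)$ and $t\le1$, the area of $B_t(x)$ is comparable to $t^2$. By uniformization, $B_{1/4}(x)$ is a coordinate disc with center $x$, and $e_R(x)\le K_{B_{1/4}(x)}(x)\le C$.

Choose points $x_\nu\in M(1)\setminus\bigcup_{\mu<\nu}B_{1/2}(x_\mu)$ successively, such that $e_R(x_\nu)$ is at least half the supremum of $e_R$ on this set. The discs $D_\nu=B_{1/4}(x_\nu)$ are disjoint, so the process stops after $N\le C|M|$ steps. Then
$$
\int_{M(1)}e_R\le2\sum_\nu|B_{1/2}(x_\nu)|\,e_R(x_\nu)\le C\sum_\nu\frac{e_R(x_\nu)}{K_{D_\nu}(x_\nu)}.
$$
The ball $B_R(x_\nu)$ contains the $R/2$-neighborhood of $D_\nu$. Thus Theorem \ref{th:lengtharea} bounds the last sum by $C|M|/R$.
\end{proof}

\section{Limits of Bergman kernels}

In this section $(M_j,p_j)\to(M,p)$ is a convergent sequence of complete Hermitian manifolds. We use $\phi_j$ to regard each precompact subset of $M$ as a subset of $M_j$ for large $j$.

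Holomorphic $n$-forms on open subsets of $M_j$ are harmonic, and the metrics converge smoothly. Interior elliptic estimates therefore give a version of Montel's theorem. Namely, a sequence of such forms which is locally bounded in $L^2$ on an open set $W\subset M$ has a subsequence converging in $C^\infty_{\rm loc}(W)$, and the limit is holomorphic on $W$.

\begin{lemma}\label{lm:limit}
Every subsequence of $\{K_{M_j}\}$ has a further subsequence which converges in $C^\infty_{\rm loc}(M)$. Each limit $K$ satisfies $K\le K_M$, and $K\,dV$ is real-analytic. Consequently, $K_{M_j}$ converges to $K_M$ provided each limit $K$ agrees with $K_M$ on some nonempty open set.
\end{lemma}

\begin{proof}
By the extremal property and the elliptic estimates, the functions $K_{M_j}$ are locally uniformly bounded. So are the off-diagonal kernels $\sum_kh_{j,k}(x)\wedge\overline{h_{j,k}(y)}$, which are holomorphic $2n$-forms on $M_j\times\overline{M_j}$. Along a subsequence they converge to a holomorphic form $K(x,y)$ on $M\times\overline M$. Its restriction to the diagonal is a constant multiple of $K\,dV$, which is therefore real-analytic.

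The reproducing formula and Fatou's lemma give $\|K(\cdot,y)\|^2\le K(y)$. Hence
$$
K(y)^2\le K_M(y)\,\|K(\cdot,y)\|^2\le K_M(y)K(y).
$$
The last assertion follows from the identity theorem.
\end{proof}

\begin{lemma}\label{lm:balls}
Suppose that the $M_j$ are surfaces, and let $B^j_R(x)$ denote the ball in $M_j$. Then for all $x\in M$ and $R>0$,
$$
\liminf_{j\to\infty}K_{B_R^j(x)}(x)\ge K_M(x).
$$
\end{lemma}

\begin{proof}
The precompact set $W=B_{R+1}(x)\subset M$ contains $B_R^j(x)$ for large $j$. Let $h\in\HH(M)$ with $\|h\|\le1$. On $W$, split $h=h_j'+h_j''$ into its parts of type $(1,0)$ and $(0,1)$ for the complex structure of $M_j$. Then $\|h_j''\|_{L^2(W)}\to0$.

Since $h$ is closed, $\int h\wedge d\bar\phi=0$ for $\phi\in C_0^\infty(W,\C)$. In the structure of $M_j$ this implies
$$
|\langle h_j',\partial\phi\rangle|\le\|h_j''\|\,\|\dbar\phi\|=\|h_j''\|\,\|\partial\phi\|.
$$
So $h_j'$ is within distance $\|h_j''\|$ of a form $h_j$ on $W$ which is holomorphic for $M_j$. We have $h_j\to h$ in $L^2(W)$, hence also at $x$. The lower limit in the statement is therefore at least $|h(x)|^2$. It remains to take the supremum over $h$.
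\end{proof}

\section{Proof of Theorem \ref{th:main}}

Let $S$ be a complete surface of finite area. For $r>0$ and an integer $k\ge1$, put
$$
Z(r,k)=\Big\{p\in S(2r):\ \int_{B_r(p)}e_{4^kr}>2^{-k}\Big\}.
$$
If $p\in S(2r)$, then $B_r(p)\subset S(r)$. Also $|B_r(x)|\le Cr^2$ for $x\in S(r)$. By Fubini's theorem and (\ref{eq:effective}),
$$
2^{-k}|Z(r,k)|\le Cr^2\int_{S(r)}e_{4^kr}\le C_0\,4^{-k}|S|
$$
with a universal constant $C_0$. For each integer $a\ge1$, choose $k_a\ge1$ such that $C_0\sum_{k\ge k_a}2^{-k}\le\varepsilon2^{-a}$. This choice does not depend on $S$. Define
$$
Z_\varepsilon(S)=\bigcup_{a\ge1}\ \bigcup_{k\ge k_a}Z(2^{-a},k).
$$
This Borel set is invariant under isometries, and its area is at most $\varepsilon|S|$.

Now let $(M_j,p_j)\to(M,p)$ with $p_j\notin Z_\varepsilon(M_j)$. Since the metrics converge smoothly near $p$, there is $r=2^{-a}$ such that $p_j\in M_j(2r)$ for all large $j$. For these $j$ and all $k\ge k_a$,
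$$
\int_{B^j_r(p_j)}\Big(K_{B^j_{4^kr}(x)}(x)-K_{M_j}(x)\Big)\le2^{-k}.
$$
Let $K$ be a limit as in Lemma \ref{lm:limit}. The integrand is nonnegative, so Lemma \ref{lm:balls} and Fatou's lemma give
$$
\int_{B_{r/2}(p)}(K_M-K)\le2^{-k}.
$$
Let $k\to\infty$. Since $K\le K_M$, we get $K=K_M$ on $B_{r/2}(p)$. By Lemma \ref{lm:limit}, $K_{M_j}$ converges to $K_M$. \qed

\begin{proof}[Proof of Corollary \ref{cor:BS}]
By Lemma \ref{lm:limit}, the function $(M,p)\mapsto K_M(p)$ is upper semicontinuous on ${\mathcal M}$, hence Borel. By Skorokhod's representation theorem we may assume that $(M_j,p_j)\to(M,p)$ almost surely. Fix $\varepsilon,\eta>0$, and let $A_j$ be the event that
$$
p_j\notin Z_\varepsilon(M_j)\quad\text{and}\quad|K_{M_j}(p_j)-K_M(p)|>\eta.
$$
By Theorem \ref{th:main}, applied to subsequences, almost surely only finitely many $A_j$ occur. So ${\mathbb P}(A_j)\to0$, and
$$
\limsup_{j\to\infty}{\mathbb P}\big(|K_{M_j}(p_j)-K_M(p)|>\eta\big)\le\varepsilon.
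$$
Thus $K_{M_j}(p_j)\to K_M(p)$ in probability, which implies the assertion.
\end{proof}

\section{Small eigenvalues of the Hodge Laplacian}

The following estimate combines L\"uck's argument \cite{Luck} with a \v Cech-de Rham comparison of the kind used by McGowan \cite{McGowan} and Mantuano \cite{Mantuano}. We give a proof, since we need uniform constants.

\begin{proposition}\label{prop:small}
Let $M$ be a compact Riemannian manifold with sectional curvature in $[-1,1]$ and injectivity radius at least $1$. If $\lambda>0$ is smaller than a dimensional constant, then the Hodge Laplacian has at most $C|M|/|\log\lambda|$ eigenvalues in $(0,\lambda]$.
\end{proposition}

\begin{proof}
The operator $d$ maps coexact eigenforms bijectively to exact ones. So it suffices to bound the dimension of the span $V$ of the real exact eigenforms of degree $q+1$ with eigenvalue at most $\lambda$. If $\alpha=d\beta\in V$, then $\|\alpha\|^2=\langle\beta,d^*\alpha\rangle$, so that
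\begin{equation}\label{eq:primitive}
\|\alpha\|\le\sqrt\lambda\,\|\beta\|.
\end{equation}

Let $\{x_\nu\}$ be a maximal $1/20$-separated set, and let $W_\nu=B_{1/10}(x_\nu)$. There are at most $C|M|$ balls, each meets at most $C$ others, and all their nonempty intersections are strongly convex. Fix a subordinate partition of unity $\{\rho_\nu\}$ with $|d\rho_\nu|\le C$. For an alternating \v Cech cochain $\gamma=(\gamma_I)$ of forms, put $[\gamma]^2=\sum_I\sup|\gamma_I|^2$, the sum being over increasing multi-indices.

We use three operators on cochains. The first is the coboundary $\delta$. The second is $(P\gamma)_I=\sum_\nu\rho_\nu\gamma_{\nu I}$, which satisfies $\delta P+P\delta=1$. The third is the operator $T$ of the Poincar\'e lemma, obtained by contracting each intersection along geodesics to one of its points. These contractions have bounded derivatives by Rauch's theorem. Hence
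$$
[\delta\gamma]+[T\gamma]\le C[\gamma],\qquad[dP\gamma]\le C([\gamma]+[d\gamma]).
$$

Let $\alpha\in V$, and write it as a sum of eigenforms $\alpha_i$ with distinct eigenvalues $\lambda_i\le1$. The form $\sum_i\cosh(t\sqrt{\lambda_i})\alpha_i$ is harmonic on $\R\times M$. Applying (\ref{eq:mean}) to it, we get $\sum_\nu\sup_{W_\nu}|\alpha|^2\le C\|\alpha\|^2$. Define
$$
\alpha^0=T(\alpha|_{W_\nu}),\qquad\alpha^i=T\delta\alpha^{i-1}\quad(1\le i\le q),\qquad c(\alpha)=\delta\alpha^q.
$$
Then $d\alpha^0=\alpha$ and $d\alpha^i=\delta\alpha^{i-1}$. The norms $[\alpha^i]$, $[d\alpha^i]$ and $[c(\alpha)]$ are at most $C\|\alpha\|$. The cochain $c(\alpha)$ consists of constants and depends linearly on $\alpha$. Up to sign it represents the class of $\alpha$ under the de Rham isomorphism, so it is the coboundary of a cochain of constants.

Let $B$ be the matrix of $\delta$ on $q$-cochains of constants, and let $\sigma=\lambda^{1/4}$. Let $L$ be the span of the eigenvectors of $BB^t$ with eigenvalues in $(0,\sigma^2]$. The matrix $BB^t$ has integer entries, size at most $C|M|$ and norm at most $C$. The product of its nonzero eigenvalues is a positive integer. Hence $1\le\sigma^{2\dim L}C^{C|M|}$, that is,
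$$
\dim L\le C|M|/|\log\lambda|.
$$
It remains to show that $c(\alpha)\perp L$ implies $\alpha=0$.

If $c(\alpha)\perp L$, then $c(\alpha)=\delta b$ for a cochain of constants $b$ with $[b]\le[c(\alpha)]/\sigma$. Put
$$
\gamma^q=\alpha^q-b,\qquad\gamma^{i-1}=\alpha^{i-1}-dP\gamma^i\quad(i=q,\dots,1).
$$
By descending induction, $\delta\gamma^i=0$, $d\gamma^i=d\alpha^i$ and $[\gamma^i]\le C\|\alpha\|/\sigma$. Thus $\gamma^0$ is a global primitive of $\alpha$ whose $L^2$ norm is at most $C\|\alpha\|/\sigma$. By (\ref{eq:primitive}), $\|\alpha\|\le C\lambda^{1/4}\|\alpha\|$. For small $\lambda$ this forces $\alpha=0$.
\end{proof}

\section{Proof of Theorem \ref{th:kahler}}

On a K\"ahler manifold, the operator $\Box=\dbar^*\dbar$ on $(n,0)$-forms is half the Hodge Laplacian. Let $E_\lambda$ be its spectral projection for the interval $(0,\lambda]$. Put $S_\lambda=\sum_i|\omega_i|^2$, where $\{\omega_i\}$ is an orthonormal basis of the range of $E_\lambda$. For small $\lambda$, Proposition \ref{prop:small} and volume comparison give
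\begin{equation}\label{eq:S}
\int_M\Big(\int_{B_1(x)}S_\lambda\Big)dV_x\le C|M|/|\log\lambda|.
\end{equation}

We first prove (\ref{eq:kahler}). Since $e_R\le C$, we may assume that $R$ is large. Fix $x$, and let $k=k_{B_1(x),x}$, so that $\|k\|^2\le C$. Let $h=\Pi_{B_R(x)}k$. Choose a cut-off function $0\le\chi\le1$ with compact support in $B_R(x)$, such that $\chi=1$ on $B_1(x)$ and $|\nabla\chi|\le C/R$. By (\ref{eq:proj}) and the Cauchy-Schwarz inequality,
$$
\|h\|^4=|\langle\chi h,k\rangle|^2\le\big(\|\chi h\|^2+R\|\dbar(\chi h)\|^2\big)\,\langle(1+R\Box)^{-1}k,k\rangle.
$$
The first factor is at most $(1+C/R)\|h\|^2$. Splitting the spectrum at $0$ and at $\lambda$, we get
$$
K_{B_R(x)}(x)=\|h\|^2\le\Big(1+\frac CR\Big)\Big(K_M(x)+\|E_\lambda k\|^2+\frac C{R\lambda}\Big).
$$
Here $\|E_\lambda k\|^2\le\|k\|^2\int_{B_1(x)}S_\lambda$. With $\lambda=R^{-1/2}$ we obtain
$$
e_R(x)\le C\int_{B_1(x)}S_\lambda+CR^{-1/2},
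$$
and (\ref{eq:kahler}) follows from (\ref{eq:S}).

For the second assertion, put $\lambda_a=\exp(-4^a)$ and
$$
Z_\varepsilon(M)=\bigcup_{a\ge a_0}\Big\{p:\ \int_{B_1(p)}S_{\lambda_a}>2^{-a}\Big\}.
$$
By (\ref{eq:S}), the $a$-th set has volume at most $C2^{-a}|M|$. So $|Z_\varepsilon(M)|\le\varepsilon|M|$ for a suitable $a_0=a_0(n,\varepsilon)$.

Let $(M_j,p_j)\to(M,p)$, where now $M$ denotes the limit and $p_j\notin Z_\varepsilon(M_j)$. Pass to a subsequence along which $K_{M_j}\to K$. Let $h\in\HH(M)$ with $\|h\|\le1$, and fix $a\ge a_0$. Since $M$ is complete, there is $\chi\in C_0^\infty(M)$ with $0\le\chi\le1$, $\chi=1$ on $B_1(p)$ and $\|\dbar(\chi h)\|^2<2^{-a}\lambda_a$. Let $\eta_j$ be the $(n,0)$-part of $\chi h$, regarded as a form on $M_j$. For large $j$,
$$
\|\eta_j\|\le1+2^{-a},\qquad\|\dbar\eta_j\|^2\le2^{-a}\lambda_a.
$$
The spectral component of $\eta_j$ above $\lambda_a$ has squared norm at most $2^{-a}$. Moreover,
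$$
\int_{B_1(p_j)}|E_{\lambda_a}\eta_j|^2\le\|\eta_j\|^2\int_{B_1(p_j)}S_{\lambda_a}\le4\cdot2^{-a}.
$$
Thus for large $j$ the form $h_j=\Pi_{M_j}\eta_j$ satisfies
$$
\|h_j\|\le1+2^{-a},\qquad\|h_j-h\|^2_{L^2(B_{1/2}(p))}\le C2^{-a}.
$$
Let $a\to\infty$, choosing $j=j(a)\to\infty$ accordingly. Then $h_j\to h$ pointwise on $B_{1/2}(p)$, so $|h|^2\le K$ there. Hence $K=K_M$ on $B_{1/2}(p)$, and Lemma \ref{lm:limit} completes the proof. \qed

\section{Proof of Theorem \ref{th:nonkahler}}

We construct a curve with a square root $L$ of the canonical bundle, such that $L$ has many sections on cyclic coverings. We then destroy almost all of these sections by regluing along a single loop. A torus fibration turns $L$ into a canonical bundle.

\medskip

{\it The curve.} Let $E=\C/(\Z+i\Z)$. Its Weierstrass function $\wp$ is real and strictly decreasing on $(0,1/2)$. Fix $0<a<b<1/2$. Choose a real polynomial $P$ of degree $8$ whose roots are simple and are not critical values of $\wp$, such that $P\circ\wp$ vanishes at $a,b$ and is positive on $(a,b)$.

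Let $X\to E$ be the branched double covering defined by $y^2=P(\wp(z))$, and let $D$ be the divisor of the two points over $0$. The differential $dz/y$ has divisor $8D$. Put ${\mathcal N}={\mathcal O}(2D)$ and $L={\mathcal N}^2$. Then the canonical bundle $\omega_X$ is isomorphic to $L^2$.

\medskip

{\it The threefold.} The sections $s_1=1$ and $s_2=\wp$ of ${\mathcal N}$ have no common zero. For $(u,v)\in\C^2\setminus\{0\}$, the holomorphic section
$$
(us_1-\bar vs_2,\ vs_1+\bar us_2)
$$
of ${\mathcal N}\oplus{\mathcal N}$ therefore vanishes nowhere. It depends $\R$-linearly on $(u,v)$. So the sections with $u,v\in\Z+i\Z$ form a lattice in every fiber. The quotient is a compact complex threefold $f:Y\to X$ fibered in tori (cf. \cite{Blanchard}), and
$$
\omega_Y=f^*(\omega_X\otimes{\mathcal N}^{-2})=f^*L.
$$
Fix any Hermitian metric on $Y$. An unbranched covering $X'\to X$ induces a covering $Y'\to Y$. Since the fibers are compact, $\HH(Y')$ is the space of $L^2$ holomorphic sections of $L$ over $X'$, for metrics pulled back from $X$.

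Let $\widetilde X$ and $\widetilde Y$ be the infinite cyclic coverings induced by $\C/\Z\to E$. The functions $1/\sin^4\pi(z-il)$, $l\in\Z$, are sections of $L$ over $\widetilde X$. They decay exponentially and have no common zero as sections. Hence $K_{\widetilde Y}>0$ everywhere.

\medskip

{\it The loop.} Let $X_j\to X$ be the covering of degree $j$ induced by $E_j=\C/(\Z+ij\Z)$. A holomorphic section of $L$ over $X_j$ has the form $F+Gy$, with $F,G$ meromorphic on $E_j$, and both summands are sections. Then $G$ has no poles and vanishes over $0$, so $G=0$. Thus $H^0(X_j,L)$ consists of the meromorphic functions $F$ on $E_j$ whose poles lie over $0$ and have order at most $4$. This space is preserved by $F\mapsto F^*$, where $F^*(z)=\overline{F(\bar z)}$.

The preimage of the segment $[a,b]\subset E_j$ is a simple closed curve $\gamma\subset X_j$. With a suitable orientation,
\begin{equation}\label{eq:positive}
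\int_\gamma FF^*\frac{dz}y=2\int_a^b\frac{|F(x)|^2\,dx}{\sqrt{P(\wp(x))}}>0,\qquad0\ne F\in H^0(X_j,L).
\end{equation}
In particular $\gamma$ does not separate. Let $\theta$ be a closed real $1$-form, supported over $\{|\Im z|<1/2\}$, such that $\int\theta\wedge\alpha=\int_\gamma\alpha$ for all closed $\alpha$. Its group of periods is $\Z$.

For $t\in\C$, let $\mu(t)$ be the dimension of the kernel of $\dbar+2\pi it\,\theta^{0,1}$ on sections of $L$ over $X_j$. We claim that $\mu(t)=0$ for small $t\ne0$. This is a first-order deformation argument, as in Green-Lazarsfeld \cite{GreenLazarsfeld}. Suppose there are $t_\nu\to0$ with $t_\nu\ne0$ and corresponding solutions $F_\nu$ of norm one. By elliptic estimates, a subsequence converges to some nonzero $F\in H^0(X_j,L)$. Stokes' theorem gives
$$
0=\int_{X_j}\dbar\Big(F_\nu F^*\frac{dz}y\Big)=-2\pi it_\nu\int_{X_j}\theta\wedge F_\nu F^*\frac{dz}y.
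$$
Dividing by $t_\nu$ and passing to the limit, we contradict (\ref{eq:positive}).

These operators depend holomorphically on $t$, and they have index zero because $L^2$ is the canonical bundle. By the analytic Fredholm theorem, the set $\{\mu\ne0\}$ is closed and discrete in $\C$. So we may choose an integer
$$
k=k_j\ge\sum_{0\le t<1}\mu(t).
$$

\medskip

{\it The coverings.} Let $X_j'\to X_j$ be the connected cyclic covering of degree $k$ on which $\zeta=\exp(2\pi ik^{-1}\int\theta)$ is single-valued. Let $Y_j\to Y$ be the covering of degree $jk$ induced by $X_j'\to X$.

Every smooth section of $L$ over $X_j'$ is uniquely a sum $\sum_{l=0}^{k-1}\zeta^lF_l$, where the $F_l$ are sections over $X_j$. It is holomorphic exactly when each $F_l$ lies in the above kernel for $t=l/k$. Hence
\begin{equation}\label{eq:few}
\int_{Y_j}K_{Y_j}=\dim H^0(X_j',L)=\sum_{l=0}^{k-1}\mu(l/k)\le k=\frac{|Y_j|}{j\,|Y|}.
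\end{equation}
On the other hand, $\theta$ vanishes over the annulus $\{1/2<\Im z<j-1/2\}$ of $E_j$. So the part of $Y_j$ over this annulus consists of $k$ disjoint copies of the corresponding part of $\widetilde Y$.

Let $Z_j$ be the set of points $p\in Y_j$ which do not lie over $\{\sqrt j\le\Im z\le j-\sqrt j\}$, or which satisfy $\int_{B_1(p)}K_{Y_j}>j^{-1/2}$. By (\ref{eq:few}), $|Z_j|/|Y_j|=O(j^{-1/2})$.

Let $p_j\notin Z_j$. Then balls around $p_j$ of radii tending to infinity are holomorphically isometric to balls in $\widetilde Y$. Deck transformations move the centers of the latter into a fixed compact set. Hence every subsequence has a further subsequence converging to some $(\widetilde Y,p)$. Each limit $K$ of $K_{Y_j}$ vanishes near $p$, and so vanishes identically by Lemma \ref{lm:limit}. \qed

\section{Concluding remarks}

1. The rate $1/R$ in (\ref{eq:lengtharea}) and (\ref{eq:effective}) cannot be improved. Let $f$ be a nonconstant Lipschitz function on a compact surface $M$ which is harmonic on an open set $U\ni x$. Since $\partial f\perp\HH(M)$, Bessel's inequality for $k_{U,x}$ gives
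\begin{equation}\label{eq:bessel}
K_U(x)-K_M(x)\ge|\partial f(x)|^2/\|\partial f\|^2.
\end{equation}
Let $\theta$ be a real harmonic form with period group $\Z$ on a compact hyperbolic surface. Let $M$ be the associated cyclic covering, of degree much larger than $R\ge1$. The primitive $\int_x\theta$ is harmonic and $O(R)$ on $B_R(x)$. Cutting it off farther out gives a function $f$ with $\|\partial f\|^2=O(R)$. By (\ref{eq:bessel}), $e_R\ge c|\theta|^2/R$ for some $c>0$. So $\int_Me_R\ge c'|M|/R$, where $c'>0$ depends only on the base and on $\theta$.

\medskip

2. In the examples of \cite{Chen} and \cite{Ohsawa}, convergence of the surfaces is required only at the chosen base points. Exceptional points may exist even when every choice of base points leads to the hyperbolic plane, whose Bergman kernel is $1/4\pi$.

\begin{proposition}\label{prop:systole}
There are compact hyperbolic surfaces $M_j$ whose injectivity radii tend to infinity, and points $p_j\in M_j$, such that $K_{M_j}(p_j)\to0$.
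\end{proposition}

\begin{proof}
Let $R\ge1$. By residual finiteness, there is a compact hyperbolic surface $S$ with injectivity radius larger than $10R$. Choose $p,p'\in S$ at distance $10R$. Let $z$ and $z'$ map $D=B_R(p)$ and $D'=B_R(p')$ conformally onto $\D$, with $z(p)=z'(p')=0$. There is a smooth map $\varphi:S\setminus\{p,p'\}\to\C^*$ equal to $z$ on $D$ and to $\bar z'$ on $D'$, because the two winding numbers cancel.

Let $M\to S$ be the cyclic covering of degree $k$, branched over $p$ and $p'$, on which $f=\varphi^{1/k}$ is single-valued. Give $M$ its hyperbolic metric. By the Schwarz lemma, the projection does not increase distances. A ball of radius $2R$ in $S$ contains at most one branch value, so its preimage is a disjoint union of discs. Hence $M$ has injectivity radius at least $R$.

Let $x$ be the point over $p$ and $U$ the preimage of $D$. The function $f$ maps $U$ conformally onto $\D$, and it is antiholomorphic over $D'$. Over the rest of $S$ we have $\partial f=f\,\partial\varphi/(k\varphi)$ on each of the $k$ sheets. So
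$$
\|\partial f\|^2=\pi+O(1/k),\qquad K_U(x)=|\partial f(x)|^2/\pi,
$$
where the implied constant depends on $S$ and $\varphi$. By (\ref{eq:bessel}), $K_M(x)=O(1/k)\,K_U(x)$. Since $U\supset B_1(x)$, the number $K_U(x)$ is bounded by a universal constant. It remains to take $R=j$ and then $k$ large.
\end{proof}

3. Let $M_j$ be finite normal coverings of a fixed compact K\"ahler manifold. The complement of $Z_{1/2}(M_j)$ is nonempty and invariant under deck transformations, so it comes within a bounded distance of every point. Moving the base points by a bounded distance does not affect convergence of the kernels. Hence $K_{M_j}$ converges to $K_M$ whenever $(M_j,p_j)\to(M,p)$. For nested coverings this recovers the convergence theorems of \cite{BSW} and \cite{YooYum}.

For a tower which is not normal, choose $p_1$ uniformly, and $p_{j+1}$ uniformly among the points over $p_j$. Then $(M_j,p_j)$ converges to the covering $M$ with group $\bigcap_j\pi_1(M_j,p_j)$. The proof of Corollary \ref{cor:BS} shows that $K_{M_j}(p_j)\to K_M(p)$ in probability.

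\medskip

4. The curves $X_j'$ of \S9 show that Theorem \ref{th:main} is special to the canonical bundle. For its square root $L$, the dimension of the space of sections divided by the degree of the covering tends to zero, although the limit $\widetilde X$ carries nonzero $L^2$ sections. These coverings do not form a normal tower, and Theorem \ref{th:nonkahler} makes no assertion about such towers.

\medskip

5. The argument of \S3 uses the positivity of the scalar Green function, and we have no substitute for it in higher dimensions. We therefore leave open the following

\begin{problem}
Does Theorem \ref{th:main} hold for all compact K\"ahler manifolds of dimension $n\ge2$, without bounds on the curvature and the injectivity radius?
\end{problem}

\end{document}
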